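\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RC}{R_{\mathrm{C}}}
\newcommand{\RE}{R_{\mathrm{E}}}
\newcommand{\RNS}{R_{\mathrm{NS}}}
\newcommand{\RMN}{R_{\mathrm{MN}}}

\title{On the Memory-Rate Tradeoff of the $K$-user Coded Caching Network with Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The coded caching network with $N$ files, $K$ users and caches of size $M$ is studied when the server and the users may share arbitrary non-signaling (NS) correlations during delivery. The memory-rate tradeoff is determined exactly for all $N$, $K$ and $M$, with no linearity or other restriction on the placement. This is done for the peak rate and for the average rate under every symmetric demand distribution. The outer bound orders the users and then sums conditional cache entropies so that the negative terms cancel. The inner bound stores evaluations of a bivariate polynomial and delivers the files with zero error through an explicit $(K+1)$-party NS box. The optimal peak rate turns out to be the lower bound with which Yu, Maddah-Ali and Avestimehr approximated the unassisted tradeoff. Hence the largest factor by which NS assistance reduces the peak rate lies between $2$ and $2.00884$. A separate outer bound is derived for quantum entanglement. When $N>K^2/2$ and $M\ge N/2$, entanglement does not improve on the Maddah-Ali--Niesen scheme, whereas NS assistance serves all $K$ users at the single-user rate $1-M/N$.
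\end{abstract}

\section{Introduction}\label{sec:intro}
In coded caching \cite{MN}, a server with $N$ files fills the caches of $K$ users before their requests are known, and later answers all requests with one broadcast. The basic question is how the length of the broadcast depends on the cache size. The answer is known when the caches hold uncoded pieces of files \cite{WTP,YMAuncoded}. Coded placement can do better \cite{CFL,TC}, and the general tradeoff is unknown.

A series of outer bounds has narrowed the multiplicative gap, to $4$ in \cite{GR}, to $2.315$ in \cite{WBW}, and to $2.00884$ in \cite{YMA}. The last figure comes from an explicit piecewise linear lower bound, referred to below as the YMA bound. This bound is not tight in general. A second bound in \cite{YMA} exceeds it, and determines the tradeoff for large libraries when there are at most five users or when the caches are large.

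A different line of work asks what communication networks can achieve when their nodes share non-local correlations. The class of non-signaling (NS) correlations \cite{PR} contains all correlations that cannot carry information by themselves, including those produced by entanglement. NS assistance does not change the capacity of a point-to-point channel \cite{Matthews}, although it can change the zero-error capacity \cite{CLMW}. Its effect on broadcast channels was studied in \cite{FF}, and large gains were found in \cite{YJdof}. The assisted capacity regions of the broadcast and multiple access channels were recently obtained in \cite{YJbc,YJmac}. Broadcasting to receivers that hold classical side information was put forward as an open direction in \cite{YJcsit}. Coded caching is a problem of this kind, with the added feature that the side information must itself be designed, once, for all $N^K$ demands.

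In this paper, the NS-assisted coded caching problem is solved for all parameters. The contributions are as follows:
\begin{enumerate}
\item An outer bound is derived for arbitrary placement and NS-assisted delivery (Theorems \ref{th:single} and \ref{th:profile}). It associates with each placement one nondecreasing sequence of $N$ numbers, which bounds the rates of all demand types simultaneously.
\item A matching zero-error scheme is constructed for every such sequence (Theorems \ref{th:box} and \ref{th:inner}).
\item The optimal peak and average rates are obtained in closed form (Theorem \ref{th:main}). The peak rate equals the YMA bound.
\item The second bound of \cite{YMA} is shown to remain valid under entanglement for large libraries (Theorem \ref{th:quantum}). This determines the entanglement-assisted tradeoff for $N>K^2/2$ and $M\ge N/2$, and separates it from the NS tradeoff by a factor approaching $2$ (Corollary \ref{cor:gap}).
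\end{enumerate}
The general unassisted tradeoff is not determined here and remains open.

As for notation, $[n]=\{1,\ldots,n\}$ and $(a)^+=\max\{a,0\}$. For an index set $S$, $A_S$ denotes $(A_k)_{k\in S}$, and $A_{\le k}$ and $A_{<k}$ denote $A_{[k]}$ and $A_{[k-1]}$. Logarithms are to the base $2$.

Section \ref{sec:prelim} gives the model. Sections \ref{sec:outer} and \ref{sec:inner} state the outer and inner bounds, and Section \ref{sec:disc} discusses them. Section \ref{sec:conc} concludes the paper. The proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{System Model}
The library $W=(W_1,\ldots,W_N)$ consists of independent files, each uniform on $\{0,1\}^F$. In the placement phase, user $k\in[K]$ stores $Z_k=\phi_k(W)$, where $\phi_k$ is an arbitrary function. A demand $\bd\in[N]^K$ is then announced to all parties. The server broadcasts a message $X$ over a noiseless link, and user $k$ must recover $W_{d_k}$. The number of distinct entries of $\bd$ is denoted by $j(\bd)$, and $J\triangleq\min\{N,K\}$.

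For a fixed demand, delivery is an instance of the following \emph{broadcast problem}. The server observes a finite random variable $W$. User $k$ knows $Z_k=\phi_k(W)$ and wants $U_k=\psi_k(W)\in\cU_k$. As in \cite{FF,YJdof}, an NS code with $\Lambda$ messages is a conditional distribution, or \emph{box},
\[
Q\big(x,v_1,\ldots,v_K\mid w,(x_1,z_1),\ldots,(x_K,z_K)\big).
\]
The server has input $w$ and output $x\in[\Lambda]$. User $k$ has input $(x_k,z_k)$ and output $v_k\in\cU_k\cup\{\bot\}$, where $\bot$ is an erasure symbol. The box is defined for all inputs and must be \emph{non-signaling}: for every subset of the $K+1$ parties, the law of their outputs depends only on their own inputs.

In operation, the server broadcasts its output $X$, and user $k$ enters $(X,Z_k)$. Given $W=w$, all users decode correctly with probability
\begin{equation}\label{eq:success}
\sigma(w)=\sum_{x=1}^{\Lambda}Q\big(x,\psi_1(w),\ldots,\psi_K(w)\mid w,(x,\phi_1(w)),\ldots,(x,\phi_K(w))\big).
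\end{equation}
The error probability is $1-\mathbb{E}\,\sigma(W)$.

Two subclasses of NS codes are also considered. In an \emph{entanglement-assisted} code, the parties share a finite-dimensional quantum state on registers $E_0,E_1,\ldots,E_K$, independent of $W$. The server obtains $X$ from a measurement of $E_0$ that depends on $W$. User $k$ obtains its output from a measurement of $E_k$ that depends on $(X,Z_k)$. In a \emph{classical} code, the encoder and decoders are ordinary functions. In all three cases the caches and the broadcast are classical, and each demand may have its own code.

\subsection{Memory-Rate Tradeoff}
Let $0\le M\le N$. A family of rates $(R(\bd))_{\bd\in[N]^K}$ is \emph{achievable with memory $M$} if the following holds for every $\epsilon>0$. For some $F\ge1/\epsilon$, there is a placement in which each cache takes at most $2^{(M+\epsilon)F}$ values, and each demand $\bd$ has a code with at most $2^{(R(\bd)+\epsilon)F}$ messages and error probability at most $\epsilon$.

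The least achievable peak rate $\max_{\bd}R(\bd)$ is denoted by $\RC(M)$, $\RE(M)$ and $\RNS(M)$ for classical, entanglement-assisted and NS codes, respectively. Thus $\RNS\le\RE\le\RC$.

A demand distribution is \emph{symmetric} if it is invariant under permutations of the users and of the files. Independent uniform requests are the standard example. The average rate is the expectation of $R(\bd)$ under the given distribution.

The results are expressed through the set of \emph{profiles}
\begin{equation}\label{eq:profiles}
\cY(M)\triangleq\Big\{\by\in\mathbb{R}^N:\ 0\le y_1\le\cdots\le y_N,\ \sum_{i=1}^N y_i\le M\Big\}
\end{equation}
and the functions
\begin{equation}\label{eq:rj}
r_j(\by)\triangleq\sum_{k=1}^{j}(1-ky_k)^+,\qquad j\in[J].
\end{equation}
In the optimal scheme, $y_i$ is the amount that each cache reveals about a new file once $i-1$ other files are known.

\section{Outer Bound}\label{sec:outer}
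Three bounds are stated in this section. The first concerns a single broadcast. Its classical counterpart is the usual genie-aided bound, in which each user is given the caches and the requested data of all earlier users; see, e.g., \cite{WBW,YMA}. The usual proof treats a user's output as a function of $(X,Z_k)$, which is not valid for an NS code. Instead, the users are made to guess the broadcast, and the NS condition is used to factor the law of their outputs.

\begin{theorem}\label{th:single}
Suppose that a broadcast problem has an NS code with $\Lambda$ messages and error probability at most $\epsilon$. Then, for every ordering of the users,
\begin{equation}\label{eq:single}
\sum_{k=1}^K H(U_k\mid U_{<k},Z_{\le k})\le\log\Lambda+2+2\epsilon\sum_{k=1}^K\log|\cU_k|.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:single}.
\end{IEEEproof}

The second bound eliminates the placement. As in \cite{WBW,YMA}, entropies are averaged over users and files, and sets of caches of different sizes are compared. Here the number of caches is chosen separately at each step of the chain rule, so that one profile serves all demands.

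\begin{theorem}\label{th:profile}
Let $(R(\bd))$ be achievable with memory $M$ by NS codes. Let $\overline R(\bd)$ be the average of $R$ over the demands obtained from $\bd$ by permuting users and files. Then there is a profile $\by\in\cY(M)$ such that
\begin{equation}
\overline R(\bd)\ge r_{j(\bd)}(\by)\qquad\text{for all }\bd\in[N]^K.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:profile}.
\end{IEEEproof}

The third bound concerns entanglement. The quantum states that the users hold under different demands can be placed side by side, and strong subadditivity can be applied to them. This allows several broadcasts to be combined in one inequality.

\begin{theorem}\label{th:quantum}
Let $N>K^2/2$, and let $n$ be an integer with $K/2\le n\le K$. Then
\begin{equation}\label{eq:quantum}
\binom{n+1}{2}\big(\RE(M)-1\big)+\binom{K+1}{2}\frac MN\ \ge\ n(K-n).
\end{equation}
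\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:quantum}.
\end{IEEEproof}

\emph{Remark:} For classical codes, \eqref{eq:quantum} is due to \cite[Theorem 4]{YMA} when $n<K$, and is the single-user bound when $n=K$. The new assertion is that it holds with entanglement. Corollary \ref{cor:gap} shows that it fails in general for NS codes.

\section{Inner Bound}\label{sec:inner}
\subsection{Known Results}\label{sec:known}
\subsubsection{The Maddah-Ali--Niesen scheme}
Let $\RMN$ be the piecewise linear function through the points $\big(\frac{tN}{K},\frac{K-t}{t+1}\big)$, $t=0,\ldots,K$. Then $\RC\le\RMN$ \cite{MN}.

\subsubsection{The YMA bound}
Let $R_{\mathrm{YMA}}$ be the lower convex envelope of the point $(0,J)$ and the points
\begin{equation}\label{eq:yma}
\Big(\frac{N-\ell+1}{s},\ \frac{s-1}{2}+\frac{\ell(\ell-1)}{2s}\Big),\qquad 1\le\ell\le s\le J.
\end{equation}
The two steps of \cite[Section IV-A]{YMA} establish that
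\begin{equation}\label{eq:ymagap}
R_{\mathrm{YMA}}\le\RC\le2.00884\,R_{\mathrm{YMA}}.
\end{equation}
These two results are used only in Corollary \ref{cor:gap}.

\subsection{Zero-Error Delivery}
Consider a broadcast problem. For $S\subseteq[K]$ and $k\notin S$, let $b(S,k)$ be the largest number of values that $U_k$ can take once $U_S$ and $Z_{S\cup\{k\}}$ are fixed. Let
\begin{equation}\label{eq:Gamma}
\Gamma(S)\triangleq\max_{(k_1,\ldots,k_{|S|})}\ \prod_{i=1}^{|S|}b(\{k_1,\ldots,k_{i-1}\},k_i),\qquad\Gamma(\emptyset)=1,
\end{equation}
where the maximum is over the orderings of $S$.

The box constructed below releases $U_k$ to a user who enters the true broadcast and the true cache content. This authentication idea also underlies the NS codes of \cite{Matthews,YJcsit}. The work lies in choosing the outputs for false inputs so that no subset of the parties can detect the inputs of the others.

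\begin{theorem}\label{th:box}
Every broadcast problem has a zero-error NS code with $\Lambda=(4K)^{K+1}\,\Gamma([K])$ messages.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:box}.
\end{IEEEproof}

\subsection{Polynomial Placement}
By Theorem \ref{th:box}, it suffices to find caches for which the numbers $b(S,k)$ are small under every demand. The library is written as a polynomial in two variables, and each user stores its values on a staircase-shaped set whose row lengths follow the profile. Coding across files in the caches was used earlier in \cite{CFL,TC}.

\begin{theorem}\label{th:inner}
For every $\by\in\cY(M)$, the rates $R(\bd)=r_{j(\bd)}(\by)$ are achievable with memory $M$, using a linear placement and zero-error NS codes.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:inner}.
\end{IEEEproof}

\subsection{Tightness of the Outer Bounds}
Theorems \ref{th:profile} and \ref{th:inner} match, which gives the main result.

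\begin{theorem}\label{th:main}
Let $N,K\ge1$ and $0\le M\le N$. For $k\in[J]$, set $\omega_k=1$ in the case of the peak rate, and $\omega_k=\Pr\{j(\bd)\ge k\}$ in the case of the average rate under a symmetric demand distribution. In both cases, the optimal NS-assisted rate is
\begin{equation}\label{eq:main}
\min_{\by\in\cY(M)}\ \sum_{k=1}^J\omega_k(1-ky_k)^+.
\end{equation}
As a function of $M$, this is the lower convex envelope of the point $(0,\sum_{k=1}^J\omega_k)$ and the points
\begin{equation}\label{eq:corners}
\Big(\frac{N-\ell+1}{s},\ \sum_{k=1}^{\ell-1}\omega_k+\sum_{k=\ell}^{s}\omega_k\Big(1-\frac ks\Big)\Big),\qquad1\le\ell\le s\le J.
\end{equation}
In particular, $\RNS=R_{\mathrm{YMA}}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
The three peak rates compare as follows.
\begin{enumerate}
\item For all $N$, $K$ and $M$, $\ \RNS\le\RE\le\RC\le2.00884\,\RNS$.
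\item If $K\ge2$, $N>K^2/2$ and $M\ge N/2$, then
\[
\RC(M)=\RE(M)=\RMN(M),\qquad\RNS(M)=1-\frac MN.
\]
\item If $K$ is even, $N>K^2/2$ and $M=N/2$, then $\RE/\RNS=2K/(K+2)$, which tends to $2$ as $K$ grows.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

\section{Discussion on the Bounds}\label{sec:disc}
\subsection{Comparison with Existing Results}
\begin{enumerate}
\item In \cite{YMA}, $R_{\mathrm{YMA}}$ is a lower bound for classical codes. Theorem \ref{th:main} shows that it holds for all NS codes and is attained by them. Therefore, any improvement of this bound, at any parameter values, must use a property that NS codes lack. In particular, no way of combining the inequalities \eqref{eq:single} with entropy inequalities for the files and caches can improve it.
\item The capacity regions in \cite{YJbc,YJmac} concern the transmission of independent messages over a given channel. Here the channel is noiseless, the requested data may coincide and are correlated with the side information, and the side information is optimized.
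\item Theorems \ref{th:single} and \ref{th:box} apply beyond caching. If $W$ is uniform on a finite vector space and all $\phi_k,\psi_k$ are linear, then $\log b(S,k)=H(U_k\mid U_S,Z_{S\cup\{k\}})$. The optimal NS-assisted cost per copy of $W$ is then the maximum, over orderings, of the left side of \eqref{eq:single}. For index coding, the special case singled out in \cite{YJcsit}, this is the acyclic induced subgraph bound of \cite{BBJK}.
\end{enumerate}

\subsection{Numerical Examples}
For $N=K=3$, Theorem \ref{th:main} gives
\[
\RNS(M)=\max\Big\{3-3M,\ \frac83-2M,\ 2-M,\ 1-\frac M3\Big\}.
\]
With independent uniform requests, $(\omega_1,\omega_2,\omega_3)=(1,\frac89,\frac29)$. The optimal average rate then has the corner points $(0,\frac{19}{9})$, $(\frac23,\frac{35}{27})$, $(1,\frac{26}{27})$, $(\frac32,\frac12)$ and $(3,0)$.

The source of the gain can be seen with $K=3$, $N=5$ and $M=5/2$. Each file is split into two halves. The three users store the first halves, the second halves and their modulo-$2$ sums, respectively. One cache leaves half a file unknown, and any two caches determine the library. Hence $\Gamma([3])=2^{F/2}$, and NS delivery needs $F/2+O(1)$ bits. With entanglement, the optimal rate over all placements is $2/3$.

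For $K=10$ and $N>50$, Corollary \ref{cor:gap} gives the following exact values.
\begin{center}
\begin{tabular}{c|ccccc}
$M/N$ & $0.5$ & $0.6$ & $0.7$ & $0.8$ & $0.9$\\ \hline
$\RC=\RE$ & $5/6$ & $4/7$ & $3/8$ & $2/9$ & $1/10$\\
$\RNS$ & $1/2$ & $2/5$ & $3/10$ & $1/5$ & $1/10$
\end{tabular}
\end{center}

\subsection{Further Remarks}
\begin{enumerate}
\item The NS tradeoff is the same under zero error and vanishing error, and nonlinear placement does not improve it.
\item The peak rate depends on $K$ only through $\min\{N,K\}$. Further users add only to the overhead of $(K+1)\log(4K)$ bits, which does not grow with the file size.
\item The point \eqref{eq:yma} is attained with $s\le\min\{N,K\}$ subfiles per file, by taking $L=s$ in Appendix \ref{app:inner}.
\item It matters that the caches are functions of the library. If they could be outputs of a box, then a box in the style of \cite{vanDam} could give the server a uniform $F$-bit string $Z_k$, and later give user $k$ the string $Z_k\oplus W_{d_k}$. A cache of one file would then make the broadcast unnecessary.
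\end{enumerate}

\section{Conclusion}\label{sec:conc}
The memory-rate tradeoff of coded caching with NS-assisted delivery was determined for all numbers of files and users, for both peak and average rates. A polynomial placement and an explicit zero-error box attain it. The optimal peak rate is the YMA bound, so NS assistance can nearly halve the classical rate and cannot do appreciably more. Entanglement gives no gain when the library is large and each cache holds at least half of it. The general classical and entanglement-assisted tradeoffs remain open.

\appendix
\subsection{Proof of Theorem \ref{th:single}}\label{app:single}
Suppose that all users enter the same message, drawn uniformly from $[\Lambda]$ independently of the server. Let $\bar q(v\mid z)$ be the resulting law of their outputs when their cache inputs are $z=(z_1,\ldots,z_K)$. By the NS condition, it does not depend on $w$. Each term of \eqref{eq:success} is at most the corresponding probability for the users' outputs alone. Hence
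\begin{equation}\label{eq:guess}
\sigma(w)\le\Lambda\,\bar q\big(\psi(w)\mid\phi(w)\big).
\end{equation}

Let $q$ be the equal mixture of $\bar q$ and the uniform law on $\prod_k\cU_k$. Under $q$, the law of $v_{\le k}$ depends only on $z_{\le k}$. Therefore, for $v\in\prod_k\cU_k$,
\[
q(v\mid z)=\prod_{k=1}^Kq_k(v_k\mid v_{<k},z_{\le k}),
\]
where each factor is positive and sums to at most $1$ over $v_k\in\cU_k$. Gibbs' inequality, applied to each factor, gives
\[
\sum_{k=1}^KH(U_k\mid U_{<k},Z_{\le k})\le\mathbb{E}\log\frac1{q(U_{[K]}\mid Z_{[K]})}.
\]
If $\sigma(W)\ge\frac12$, the logarithm is at most $\log\Lambda+2$ by \eqref{eq:guess}. In every case it is at most $1+\sum_k\log|\cU_k|$. Markov's inequality gives $\Pr\{\sigma(W)<\frac12\}\le2\epsilon$, and \eqref{eq:single} follows.

\subsection{Proof of Theorem \ref{th:profile}}\label{app:profile}
Fix $\epsilon>0$ and a scheme as in the definition of achievability. For $s\in[K]$ and $0\le i\le N$, let $\theta(s,i)$ be the average of $H(Z_S\mid W_T)/(sF)$ over all $S\subseteq[K]$ and $T\subseteq[N]$ with $|S|=s$ and $|T|=i$. Han's inequality \cite{Han} states that the average entropy per variable of a subset is nonincreasing in the size of the subset. Applied conditionally on $W_T$, it gives
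\begin{equation}\label{eq:han}
\theta(s',i)\le\theta(s,i)\qquad\text{for }s'\ge s.
\end{equation}

For $i\in[N]$, let $\delta(s,i)\triangleq\theta(s,i-1)-\theta(s,i)$. This is the average of $I(Z_S;W_n\mid W_T)/(sF)$ over $|S|=s$, $|T|=i-1$ and $n\notin T$. The files are independent, so this mutual information equals $I(Z_S,W_T;W_n)$. Hence $\delta(s,i)$ is nonnegative and nondecreasing in $i$.

Given $\bd$, order the users so that the first $j(\bd)$ of them request distinct files. Apply Theorem \ref{th:single}, keep the first $j(\bd)$ terms, and average over all permutations of users and files. The $k$th term averages to $F(1-k\delta(k,k))$, which is nonnegative because it is an average of entropies. Since $1/F\le\epsilon$,
\begin{equation}\label{eq:avg}
\overline R(\bd)+(3+2K)\epsilon\ge\sum_{k=1}^{j(\bd)}\big(1-k\delta(k,k)\big)^+.
\end{equation}

For $i\in[N]$, define
\[
y_i\triangleq\max_{1\le k\le\min\{i,J\}}\delta(k,k),
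\]
and let $s_i$ be the smallest maximizer. Both $(y_i)$ and $(s_i)$ are nondecreasing, with $s_1=1$ and $s_i\le i$. As $y_k\ge\delta(k,k)$ for $k\le J$, the right side of \eqref{eq:avg} is at least $r_{j(\bd)}(\by)$. Moreover, $y_i=\delta(s_i,s_i)\le\delta(s_i,i)$, so that
\begin{align*}
\sum_{i=1}^Ny_i&\le\sum_{i=1}^N\big[\theta(s_i,i-1)-\theta(s_i,i)\big]\\
&=\theta(1,0)-\theta(s_N,N)+\sum_{i=1}^{N-1}\big[\theta(s_{i+1},i)-\theta(s_i,i)\big]\\
&\stackrel{(a)}{\le}\theta(1,0)\le M+\epsilon,
\end{align*}
where $(a)$ follows from \eqref{eq:han}. Let $\epsilon\to0$ along a sequence for which $\by$ converges. The limit belongs to $\cY(M)$ and has the required property.

\subsection{Proof of Theorem \ref{th:quantum}}\label{app:quantum}
Let the peak rate $R$ be achievable with entanglement.

\emph{Step 1: A submodular function.} Fix $\epsilon$ and a corresponding scheme. For each $\bd$, let $B_\bd=(X,E_1,\ldots,E_K)$ denote the broadcast and the users' registers, after the server has measured and before the users do. Let $\rho_{\bd,w}$ be its state when $W=w$. The reduced state of $E_{[K]}$ does not depend on $w$, and $X$ is classical. Hence
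\[
I(W;B_\bd)=I(W;X\mid E_{[K]})\le H(X)\le(R+\epsilon)F.
\]

Form the joint state in which $W$ is uniform and, given $W=w$, the registers $(B_\bd)_\bd$ are in the state $\bigotimes_\bd\rho_{\bd,w}$. Adjoin a separate classical register for each file and each cache. For a set $\mathcal A$ of file, cache and $B_\bd$ registers, let $f(\mathcal A)\triangleq I(W;\mathcal A)/F$. These registers are in a product state given $W$, so
\[
Ff(\mathcal A)=H(\mathcal A)-\sum_{A\in\mathcal A}H(A\mid W),
\]
where $H$ now denotes von Neumann entropy. Strong subadditivity \cite{LR} says that $H$ is submodular, and therefore so is $f$. By data processing, $f$ is nondecreasing, and $0\le f\le N$.

Write $f(\mathcal A\mid\mathcal A')=f(\mathcal A\cup\mathcal A')-f(\mathcal A')$. Data processing and Fano's inequality give
\[
Ff(W_{d_k}\mid B_\bd,Z_k)=H(W_{d_k}\mid B_\bd,Z_k)\le1+\epsilon F.
\]
Pass to a limit point as $\epsilon\to0$, and average over permutations of users and files. The result is a symmetric, nondecreasing, submodular function $f\le N$ with
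\begin{equation}\label{eq:poly}
f(W_T)=|T|,\quad f(Z_k)\le M,\quad f(B_\bd)\le R,\quad f(W_{d_k}\mid B_\bd,Z_k)=0.
\end{equation}
It remains to derive the inequality of \cite[Theorem 4]{YMA} from these properties alone.

\emph{Step 2: Single caches.} Let $u\triangleq1-f(W_1\mid Z_1)$. Then
\begin{equation}\label{eq:zT}
f(Z_k\mid W_T)=f(Z_k)+f(W_T\mid Z_k)-|T|\le M-|T|u.
\end{equation}
Taking $T=[N]$ gives $u\le M/N$. Also, by \eqref{eq:poly},
\begin{equation}\label{eq:own}
0\le f(B_\bd\mid Z_k,W_{d_k})=f(B_\bd\mid Z_k)-f(W_{d_k}\mid Z_k)\le R-1+u.
\end{equation}
Thus $R\ge1-M/N$, which is \eqref{eq:quantum} for $n=K$.

\emph{Step 3: Combining demands.} Let $n<K$ and $m=K-n$. Write $N=\beta+m\alpha$ with integers $\alpha,\beta$ and $1\le\beta\le m$. Since $N>K^2/2\ge2m^2$, it follows that $\alpha\ge2m\ge2\beta$. Partition the files into a group $G_0$ of size $\beta$, which contains $W_1$, and groups $G_1,\ldots,G_m$ of size $\alpha$. Let $P_j=G_0\cup\cdots\cup G_j$ and $k(i,j)=n+1+j-i$.

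For $i\in[n]$, round $i$ consists of $\alpha$ demands. In the $a$th of these, user $k(i,j)$ requests the $a$th file of $G_j$ for each $j\in[m]$, and all other users request $W_1$. Let $\mathcal B_i$ be the set of registers $B_\bd$ of rounds $1,\ldots,i$, with $\mathcal B_0=\emptyset$. Define
\[
g(i,j)\triangleq f(\mathcal B_i,P_j),\qquad e(i,j)\triangleq f(Z_{k(i,j)}\mid\mathcal B_i,P_j),
\]
the latter whenever $k(i,j)\in[K]$.

Let $i\in[n]$ and $j\in[m]$. User $k(i,j)$ decodes $G_j$ in round $i$, and $k(i,j)=k(i-1,j-1)$. Hence
\[
g(i,j)-g(i,j-1)+e(i,j)=f(Z_{k(i,j)}\mid\mathcal B_i,P_{j-1})\le e(i-1,j-1).
\]
Sum over $i$ and $j$. The terms $e(i,j)$ with $i,j\ge1$ on the right cancel against terms on the left. Since $e\ge0$ and $g(i,m)=N$,
\begin{equation}\label{eq:telescope}
nN\le\sum_{j=0}^{m-1}e(0,j)+\sum_{i=1}^n\big[g(i,0)+e(i,0)\big].
\end{equation}

By \eqref{eq:zT}, $e(0,j)\le M-(\beta+j\alpha)u$. User $k(i,0)$ requests $W_1$ throughout rounds $1,\ldots,i$, so \eqref{eq:zT} and \eqref{eq:own} give
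\[
g(i,0)+e(i,0)=f(Z_{k(i,0)},\mathcal B_i,G_0)\le\beta+M-\beta u+i\alpha(R-1+u).
\]
Substituting in \eqref{eq:telescope}, and using $\binom{n+1}2-\binom m2=K(2n+1-K)/2$, yields
\[
nm\alpha\le KM+\binom{n+1}2\alpha(R-1)+K\Big[\frac{\alpha(2n+1-K)}2-\beta\Big]u.
\]
The bracket is nonnegative, because $2n\ge K$ and $\alpha\ge2\beta$. So $u$ may be replaced by its upper bound $M/N$. Finally, $N-\beta+\alpha(2n+1-K)/2=\alpha(K+1)/2$, and division by $\alpha$ gives \eqref{eq:quantum}.

\subsection{Proof of Theorem \ref{th:box}}\label{app:box}
The box is specified through the probabilities of non-erased outputs on subsets of users, as in the parametrization of \cite{CG}. Throughout this proof, $v_S$ ranges over $\prod_{k\in S}\cU_k$ and has no entry $\bot$.

\begin{lemma}\label{lem:marginals}
Let $A\subseteq[K]$. The law of $(V_k)_{k\in A}$, with $V_k\in\cU_k\cup\{\bot\}$, is determined by the numbers $h_S(v_S)=\Pr\{V_S=v_S\}$, $S\subseteq A$. Conversely, nonnegative numbers $h_S(v_S)$ arise from such a law if $h_\emptyset=1$ and
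\begin{equation}\label{eq:decay}
\sum_{v_k\in\cU_k}h_{S\cup\{k\}}(v_S,v_k)\le\frac1K\,h_S(v_S)\qquad\text{for all }S,\ v_S\text{ and }k\in A\setminus S.
\end{equation}
\end{lemma}
\begin{IEEEproof}
By inclusion-exclusion,
\[
\Pr\{V_S=v_S,\ V_k=\bot\text{ for all }k\in A\setminus S\}=\sum_{i\ge0}(-1)^it_i,\qquad t_i\triangleq\sum_{\substack{T\subseteq A\setminus S\\|T|=i}}\sum_{v_T}h_{S\cup T}(v_S,v_T).
\]
This proves the first claim. For the second, take this formula as the definition. Condition \eqref{eq:decay} gives $(i+1)t_{i+1}\le t_i$, so the alternating sum is nonnegative. M\"obius inversion recovers the marginals $h_S$, including the total mass $h_\emptyset=1$.
\end{IEEEproof}

\emph{Step 1: Weights that do not depend on the source.} For $T\subseteq[K]$, let
\[
c_T\triangleq\frac{(4K)^{-|T|}}{\Gamma(T)}.
\]
Call $(z_T,v_T)$ \emph{consistent} if it equals $(\phi_T(w'),\psi_T(w'))$ for some value $w'$ of the source. Let $p_T=c_T$ if $(z_T,v_T)$ is consistent, and $p_T=0$ otherwise. In particular, $p_\emptyset=1$.

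By \eqref{eq:Gamma}, $\Gamma(T\cup\{k\})\ge\Gamma(T)\,b(T,k)$ for $k\notin T$. Given $z_k$, a consistent pair on $T$ has at most $b(T,k)$ consistent extensions $v_k$, and an inconsistent pair has none. Therefore
\begin{equation}\label{eq:pdecay}
\sum_{v_k\in\cU_k}p_{T\cup\{k\}}\le\frac{p_T}{4K}.
\end{equation}
Since $b\ge1$, the function $\Gamma$ is nondecreasing, and the choice of $\Lambda$ gives
\begin{equation}\label{eq:cT}
\frac1{c_T}\le\frac{\Lambda}{4K}.
\end{equation}

\emph{Step 2: A correction that depends on the source.} Fix the server's input $w$ and the users' inputs $(x_k,z_k)$. Let $\Delta_T=1$ if $(z_T,v_T)=(\phi_T(w),\psi_T(w))$, and $\Delta_T=0$ otherwise, with $\Delta_\emptyset=1$. If $\Delta_T=1$, then $(z_T,v_T)$ is consistent. Thus
\begin{equation}\label{eq:Delta}
\Delta_T=p_T\,\frac{\Delta_T}{c_T}.
\end{equation}

For $S\subseteq[K]$, let $\mathcal P(S)$ be the partition of $S$ into classes of users with equal $x_k$. Define $\lambda_\emptyset=1$ and, recursively,
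\begin{equation}\label{eq:lambda}
\big(\Lambda-|\mathcal P(S)|\big)\lambda_S+\sum_{T\in\mathcal P(S)}\frac{\Delta_T}{c_T}\,\lambda_{S\setminus T}=\Lambda.
\end{equation}
Then $\frac12\le\lambda_S\le2$, by induction on $|S|$. Indeed, by \eqref{eq:cT} and the induction hypothesis, the sum in \eqref{eq:lambda} lies in $[0,\Lambda/2]$, while $\Lambda-|\mathcal P(S)|$ lies in $[\Lambda/2,\Lambda]$.

Set
\[
h_S\triangleq\lambda_S\prod_{T\in\mathcal P(S)}p_T.
\]
This number depends only on $w$, $v_S$ and the inputs of the users in $S$. When a user $k$ is added to $S$, it either joins one class or forms a new class. In both cases \eqref{eq:pdecay} applies, with $T=\emptyset$ in the second, and gives
\[
\sum_{v_k\in\cU_k}h_{S\cup\{k\}}\le\frac2{4K}\prod_{T\in\mathcal P(S)}p_T\le\frac{h_S}K.
\]
Hence \eqref{eq:decay} holds.

\emph{Step 3: The box.} The server's output $X$ is uniform on $[\Lambda]$. Given $X=x$, the users' outputs are generated as follows.
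\begin{itemize}
\item A user with $x_k=x$ outputs $\psi_k(w)$ if $z_k=\phi_k(w)$, and $\bot$ otherwise.
\item The users in $A=\{k:x_k\ne x\}$ have the joint law that Lemma \ref{lem:marginals} assigns to $(h_S)_{S\subseteq A}$.
\end{itemize}
In operation, every user has $x_k=X$ and $z_k=\phi_k(w)$, so the error probability is zero.

\emph{Step 4: The NS condition.} For $S\subseteq[K]$, let $T_x=\{k\in S:x_k=x\}$. By construction,
\begin{equation}\label{eq:joint}
\Pr\{X=x,\ V_S=v_S\}=\frac1\Lambda\,\Delta_{T_x}\,h_{S\setminus T_x}.
\end{equation}
This does not depend on the inputs of users outside $S$. By the first part of Lemma \ref{lem:marginals}, neither does the full law of $(X,V_S)$. This covers every set of parties that contains the server.

For the remaining sets, sum \eqref{eq:joint} over $x$. Exactly $\Lambda-|\mathcal P(S)|$ values of $x$ have $T_x=\emptyset$, and each class of $\mathcal P(S)$ occurs as $T_x$ once. Therefore
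\begin{align*}
\Pr\{V_S=v_S\}&=\frac1\Lambda\Big[\big(\Lambda-|\mathcal P(S)|\big)h_S+\sum_{T\in\mathcal P(S)}\Delta_T\,h_{S\setminus T}\Big]\\
&\stackrel{(a)}{=}\frac1\Lambda\Big[\big(\Lambda-|\mathcal P(S)|\big)\lambda_S+\sum_{T\in\mathcal P(S)}\frac{\Delta_T}{c_T}\lambda_{S\setminus T}\Big]\prod_{T\in\mathcal P(S)}p_T\\
&\stackrel{(b)}{=}\prod_{T\in\mathcal P(S)}p_T,
\end{align*}
where $(a)$ uses \eqref{eq:Delta} and $(b)$ uses \eqref{eq:lambda}. The last expression depends neither on $w$ nor on the inputs of users outside $S$. By Lemma \ref{lem:marginals}, the same holds for the full law of $V_S$. Hence the box is non-signaling.

\subsection{Proof of Theorem \ref{th:inner}}\label{app:inner}
Fix a positive integer $L$, and let $m_i=\lfloor Ly_i\rfloor$, so that $m_1\le\cdots\le m_N$. Let $q\ge\max\{2N,Km_N\}$ be a power of $2$, and let $F=L\log q$. In $\mathbb F_q$, choose $Km_N$ distinct elements $a_{k,t}$, for $k\in[K]$ and $t\in[m_N]$. Also choose $2N$ distinct elements $\xi_1,\ldots,\xi_N,\zeta_1,\ldots,\zeta_N$.

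\emph{Placement.} Regard each file as a polynomial $W_n(a)$ over $\mathbb F_q$ of degree less than $L$. By interpolation, there is a unique polynomial $A(a,\xi)$, of degree less than $L$ in $a$ and less than $N$ in $\xi$, such that $A(a,\xi_n)=W_n(a)$ for all $n$. User $k$ stores
\[
Z_k=\big(A(a_{k,t},\zeta_i):\ i\in[N],\ 1\le t\le m_i\big).
\]
This consists of $\sum_im_i\le LM$ field elements, that is, at most $MF$ bits.

\emph{Remaining uncertainty.} Suppose that $i-1$ distinct files and at least $i$ caches are known. Let $Z_k$ be one of these caches, and let $t\le m_i$. Since the profile is nondecreasing, $Z_k$ contains the values of the polynomial $A(a_{k,t},\cdot)$ at $\zeta_i,\ldots,\zeta_N$. The known files give its values at $i-1$ of the points $\xi_n$. These $N$ values determine it, and hence determine $W_n(a_{k,t})$ for every $n$. Each file is thus known at $im_i$ or more distinct points, and can take at most $q^{(L-im_i)^+}$ values.

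\emph{Delivery.} Fix $\bd$ and any ordering of the users. A user whose file was requested earlier in the ordering contributes the factor $1$ to the product in \eqref{eq:Gamma}. The user who requests the $i$th new file has position at least $i$, and so contributes at most $q^{(L-im_i)^+}$. Theorem \ref{th:box} therefore gives a zero-error code of rate at most
\[
\sum_{i=1}^{j(\bd)}\Big(1-\frac{im_i}L\Big)^++\frac{(K+1)\log(4K)}{L\log q}.
\]
This tends to $r_{j(\bd)}(\by)$ as $L$ and $q$ grow.

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}
For the peak rate, apply Theorem \ref{th:profile} to a demand with $j(\bd)=J$, and note that $r_j\le r_J$ in Theorem \ref{th:inner}. Under a symmetric demand distribution, $R(\bd)$ and $\overline R(\bd)$ have the same expectation, and
\[
\mathbb E\,r_{j(\bd)}(\by)=\sum_{k=1}^J\Pr\{j(\bd)\ge k\}(1-ky_k)^+.
\]
In both cases, the two theorems give \eqref{eq:main}.

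Let $\Phi(\by)$ denote the objective in \eqref{eq:main}, and let $C$ denote the stated envelope. Let $\by^{s,\ell}$ consist of $\ell-1$ zeros followed by $N-\ell+1$ entries equal to $1/s$. The pair $(\sum_iy_i,\Phi(\by))$ equals \eqref{eq:corners} at $\by=\by^{s,\ell}$, and equals $(0,\sum_k\omega_k)$ at $\by=\mathbf0$. Since $\Phi$ is convex, the minimum in \eqref{eq:main} is at most $C(M)$.

For the reverse inequality, let $\by\in\cY(M)$. The sequence $(ky_k)$ is nondecreasing. Hence, for some $s\in\{0,\ldots,J\}$, the vector $\by$ lies in the polyhedron
\[
0\le y_1\le\cdots\le y_N,\qquad y_s\le\frac1s\ \ (\text{if }s\ge1),\qquad y_{s+1}\ge\frac1{s+1}\ \ (\text{if }s<J).
\]
On this polyhedron, $\Phi(\by)=\sum_{k\le s}\omega_k(1-ky_k)$ is affine.

At a vertex, every maximal block of equal positive coordinates must contain a coordinate at which one of the last two constraints is tight. Otherwise the block could be shifted in both directions. These two constraints cannot both be tight, because $y_s\le y_{s+1}$. So a vertex has at most one positive block, and is either $\mathbf0$ or some $\by^{s',\ell}$ with $1\le\ell\le s'\le J$. Every recession direction is nonnegative and vanishes in its first $s$ coordinates, so it leaves $\Phi$ unchanged.

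Write $\by$ as a convex combination of vertices plus a recession direction. It follows that $\Phi(\by)\ge C(M')$ for some $M'\le M$. The function $C$ is convex and nonnegative on $[0,N]$ with $C(N)=0$, so it is nonincreasing. Thus $\Phi(\by)\ge C(M)$. Finally, when all $\omega_k=1$, \eqref{eq:corners} reduces to \eqref{eq:yma}.

\subsection{Proof of Corollary \ref{cor:gap}}\label{app:gap}
Part 1 follows from Theorem \ref{th:main} and \eqref{eq:ymagap}.

For part 2, the line obtained by taking equality in \eqref{eq:quantum} passes through $\big(\frac{tN}K,\frac{K-t}{t+1}\big)$ for $t=n-1$ and $t=n$. These segments, for $\lceil K/2\rceil\le n\le K$, cover the range $M\ge N/2$. On this range, therefore, $\RMN\le\RE\le\RC\le\RMN$. Next, every profile has $y_1\le M/N$, so $\RNS\ge1-M/N$. The constant profile $y_i=M/N\ge\frac12$ attains this value, since all terms with $k\ge2$ vanish.

For part 3, take $t=K/2$. Then $\RE=K/(K+2)$ and $\RNS=1/2$.

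\end{document}
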